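\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wtN}{\widetilde{N}}
\newcommand{\wtE}{\widetilde{E}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Reducing families of normal operators]{Reducing families of normal operators by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Grandjean's version of theorems of Kurdyka \& Paunescu and of Rainer: after a locally finite composition of blowings-up with smooth centers, a real analytic normal operator on a Euclidean or Hermitian vector bundle is locally in reduced form in a real analytic orthonormal frame.

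The proof uses the orthogonal projection of the space of all matrices onto the algebra of polynomials in the operator. This projection is bounded and its denominator is a Gram determinant, so it is analytic as soon as that determinant is normal crossing. Applied to one constant matrix, it yields an operator which has the same eigenspaces, and whose eigenvalues do not collide.
\end{abstract}
\maketitle

\section{Introduction}

Consider normal matrices $A(x)$ depending real analytically on a parameter $x$. The spectral theorem reduces each of them in some orthonormal basis. Can these bases be chosen real analytic in $x$?

With one real parameter the answer is yes. This is due to Rellich for Hermitian matrices \cite{Rel}, and follows for normal ones from an observation of Butler \cite[Chapter II, Theorem 1.10]{Kat}. With two parameters there may be no continuous choice. Kurdyka and Paunescu proved that symmetric and anti-symmetric families can nevertheless be reduced, locally and analytically, once the parameter space is blown up \cite{KuPa}. Rainer treated quasi-analytic families of complex normal matrices by local blowings-up \cite{Rai1,Rai2}. These authors regularize the eigenvalues first and the eigenvectors afterwards. Grandjean obtained the result for real and complex normal operators on vector bundles \cite{Gra}. He principalizes a Fitting ideal attached to the quadrics containing the union of the eigenspaces, and then studies the smoothness of the resulting family of unions of subspaces.

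The simplest earlier proof known to us is that of Parusi\'nski and Rond \cite{PaRo2}; see also the survey \cite{PaRa}. They make the discriminant normal crossing and argue by induction on the size of the matrix. At each step the Abhyankar--Jung theorem, with a consequence of it taken from \cite{PaRo1}, shows that the coefficients of the characteristic polynomial, suitably weighted, generate a monomial ideal. This property is transferred to the entries of the matrix, which is then divided by a monomial and split by a Hensel lemma for normal matrices.

The present proof comes from two simple facts.

\smallskip\noindent
{\bf Observations.} \emph{1) Eigenvalues which stay apart have analytic eigenprojections, given by contour integrals. So it is enough to replace $A$ by an analytic family with the same eigenspaces and with separated eigenvalues.}

\smallskip
\emph{2) The matrices which are scalar on each eigenspace of $A$ are the polynomials in $A$. The orthogonal projection $\Pi$ onto this space of matrices is given by Cramer's rule, and has norm $1$ however close the eigenvalues of $A$ may be.}

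\medskip\noindent
{\bf Example.} Take the family of \cite[Example 6.1]{KuPa}, and the chart $\sigma(u,v)=(u,uv)$ of the blowing-up of the origin:
$$
A(x,y)=\begin{pmatrix}x^2&xy\\ xy&y^2\end{pmatrix},\qquad
A\circ\sigma=u^2(1+v^2)P,\qquad
P=\frac1{1+v^2}\begin{pmatrix}1&v\\ v&v^2\end{pmatrix}.
$$
For $u\neq0$ the polynomials in $A\circ\sigma$ form the plane spanned by $P$ and $I-P$. The orthogonal projection of the constant matrix $\operatorname{diag}(1,2)$ onto this plane is
$$
B=\frac{1+2v^2}{1+v^2}\,P+\frac{2+v^2}{1+v^2}\,(I-P).
$$
The matrix $B$ is analytic across the line $u=0$, on which $A\circ\sigma$ vanishes, and its eigenvalues are distinct for $|v|<1$.

\medskip
Let $F$ be a real analytic $\K$-vector bundle of finite rank, $\K=\R$ or $\C$, over a connected real analytic manifold $N$, with a real analytic Euclidean or Hermitian metric. Let $L:F\to F$ be a real analytic normal operator. Its \emph{discriminant locus} $D_L$ is the set of points at which the number of distinct complex eigenvalues is not locally constant. We prove the main result of \cite{Gra} (Theorem 9.1 and Corollary 9.2 there).

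\medskip\noindent
{\bf Theorem \ref{thm:main}.} \emph{After a locally finite composition of geometrically admissible blowings-up $\sigma:(\wtN,\wtE)\to(N,D_L)$, the bundle $\sigma^*F$ is, near each point of $\wtN$, an orthogonal direct sum of real analytic sub-bundles on each of which $L\circ\sigma$ is reduced: it is a multiple of the identity, or the sub-bundle is real of rank $2$ and $L\circ\sigma$ is a similitude of each fiber.}

\medskip\noindent
{\bf Corollary \ref{cor:main}.} \emph{Near each point of $\wtN$ the eigenvalues of $L\circ\sigma$ can be chosen real analytic.}

\medskip
The argument is that of the example. We make the denominator of $\Pi$ normal crossing. Being bounded, $\Pi$ is then analytic. We project a constant matrix, and the contour integrals of the result give all the eigenprojections at once. There is no induction on the rank, no Abhyankar--Jung theorem, no Hensel lemma and no geometry of quadrics. The only non-elementary ingredient is resolution of singularities, applied once, to one function. All the multi-parameter proofs above use resolution, and Remark \ref{rk:needed} shows that the theorem itself contains a principalization statement.

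Several ideas are borrowed. Excluding poles by the boundedness of orthogonal projections is the mechanism of the one-parameter proof in \cite{Kat}. Encoding all the eigenspaces in a single linear subspace, to be extended across $D_L$, is the strategy of \cite{Gra}. That it suffices to resolve the discriminant was shown in \cite{PaRo2}. The expression of discriminants through the powers of a matrix is classical, see \cite{Par,Dom}, and so is the passage from the complex to the real case, which we carry out as in \cite{PaRo2}. What we have not found in the literature is the use of $\Pi$ and of the auxiliary operator $B$.

\medskip
Section \ref{section:P} lists the standard facts we need, and Section \ref{section:NM} introduces $\Pi$ and its denominator. Section \ref{section:NCM} is the heart of the proof. The theorem is deduced in Section \ref{section:GC} for $\K=\C$ and in Section \ref{section:RC} for $\K=\R$.

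\section{Standard preliminaries}\label{section:P}

\noindent$\bullet$
\emph{Analytic} means real analytic, also for complex valued mappings. Manifolds are Hausdorff and second countable. An analytic function is \emph{normal crossing} if, in suitable analytic coordinates centered at any given point, it is a monomial times a nowhere vanishing analytic function. Such a function is non-zero on a dense open set.

\smallskip\noindent$\bullet$
A blowing-up is \emph{geometrically admissible} if its center is smooth and has normal crossings with the exceptional divisor of the preceding ones. The notation $\sigma:(\wtN,\wtE)\to(N,D)$ means that the centers lie over $D$ and that $\wtE=\sigma^{-1}(D)$ is a simple normal crossing divisor. We use Hironaka's theorem \cite{Hir} in the following form; see \cite[Theorems 1.6 and 1.10]{BiMi}, and Section 13 there for non-compact manifolds.

\begin{theorem}\label{thm:res}
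Let $f\not\equiv0$ be a real valued analytic function on a connected analytic manifold $N$. There is a locally finite composition of geometrically admissible blowings-up $\sigma:(\wtN,\wtE)\to(N,f^{-1}(0))$ such that $f\circ\sigma$ is normal crossing.
\end{theorem}

\noindent$\bullet$
Division by a normal crossing function is controlled by a well known criterion.

\begin{lemma}\label{lem:div}
Let $f$ and $\Delta$ be analytic on a manifold $\cU$, with $\Delta$ normal crossing. If $f/\Delta$ is bounded on $\{\Delta\neq0\}$, it extends analytically to $\cU$.
\end{lemma}
\begin{proof}
The extension is unique by density, so the question is local, and we may assume $\Delta=x^\alpha$. By continuity $|f|\leq C|x^\alpha|$ everywhere. If $\alpha_i>0$, then $f$ vanishes on $\{x_i=0\}$, so $f=x_if_1$ with $f_1$ analytic, and $f_1/(x^\alpha/x_i)$ is bounded. Repeat until the exponent is $0$.
\end{proof}

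\noindent$\bullet$
The Gram--Schmidt process preserves analyticity, so analytic bundles with an analytic metric have local analytic orthonormal frames. If $P(x)$ is an analytic family of projections, its rank $\tr P(x)$ is locally constant. Its images form an analytic sub-bundle, since applying $P(x)$ to a basis of the image of $P(y)$ gives a frame for $x$ near $y$.

\section{About normal matrices}\label{section:NM}

Equip $M_n(\C)$ with the Hermitian product $\langle X,Y\rangle=\tr(XY^*)$ and its norm $|X|$. Fix an integer $s\geq1$. A \emph{splitting} is an $s$-tuple $(S_1,\ldots,S_s)$ of matrices such that
$$
S_i=S_i^*=S_i^2,\qquad \tr S_i\geq 1,\qquad S_iS_j=0\ \ (i\neq j),\qquad S_1+\cdots+S_s=I .
$$
These conditions are closed and give $|S_i|^2\leq n$. Hence \emph{the set of splittings is compact}.

Let $\Gamma\subset\C$ be a circle. The Riesz integral
$$
P_\Gamma(B):=\frac1{2\pi\sqrt{-1}}\oint_\Gamma(zI-B)^{-1}\,dz
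$$
is holomorphic on the open set of matrices $B$ without eigenvalue on $\Gamma$. If such a $B$ is written $\sum b_iS_i$ for some splitting, the $b_i$ not necessarily distinct, then $(zI-B)^{-1}=\sum(z-b_i)^{-1}S_i$, and so
\begin{equation}\label{eq:riesz}
P_\Gamma(B)=\sum_{i\,:\ b_i\text{ inside }\Gamma}S_i .
\end{equation}

For $A\in M_n(\C)$ consider the Gram determinant of $I,A,\ldots,A^{s-1}$,
$$
\delta(A):=\det\big(\langle A^l,A^k\rangle\big)_{0\leq k,l<s}.
$$
It is a real valued polynomial in the entries of $A$ and $\overline A$, invariant under unitary changes of basis. When $\delta(A)\neq0$, let $\Pi_A$ be the orthogonal projection of $M_n(\C)$ onto the span of $I,A,\ldots,A^{s-1}$.

\begin{lemma}\label{lem:gram}
(i) For each fixed matrix $X$, the entries of $\delta(A)\,\Pi_AX$ are polynomials in the entries of $A$ and $\overline A$.

\smallskip\noindent
(ii) Let $A$ be normal with at most $s$ distinct eigenvalues. Then $\delta(A)\neq0$ if and only if it has exactly $s$. In that case its eigenprojections form a splitting, and span the image of $\Pi_A$.
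\end{lemma}
\begin{proof}
(i) We have $\Pi_AX=\sum_{l<s}c_lA^l$, where $\sum_l\langle A^l,A^k\rangle c_l=\langle X,A^k\rangle$ for $0\leq k<s$. Apply Cramer's rule.

(ii) Write $A=\sum_{i=1}^t\mu_iS_i$, with distinct eigenvalues $\mu_i$ and eigenprojections $S_i$. Then $p(A)=\sum p(\mu_i)S_i$ for every polynomial $p$. Since $t\leq s$, Lagrange interpolation shows that $I,A,\ldots,A^{s-1}$ and $S_1,\ldots,S_t$ span the same space, of dimension $t$. Finally, a Gram determinant is non-zero exactly when the vectors are independent.
\end{proof}

\section{Normal crossing model}\label{section:NCM}

\begin{proposition}\label{prop:model}
Let $A:\cU\to M_n(\C)$ be an analytic family of normal matrices on a manifold $\cU$, each with at most $s$ distinct eigenvalues. Assume that $\Delta:=\delta\circ A$ is normal crossing. Then every $y\in\cU$ has a connected neighbourhood $\cV$ with analytic mappings $P_j:\cV\to M_n(\C)$ and $\lambda_j:\cV\to\C$ such that, at every point of $\cV$,
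\begin{equation}\label{eq:spectral}
(P_1,\ldots,P_s)\ \text{ is a splitting}\qquad\text{and}\qquad A=\lambda_1P_1+\cdots+\lambda_sP_s .
\end{equation}
Where $\Delta\neq0$, the $P_j$ are the eigenprojections of $A$.
\end{proposition}
\begin{proof}
Let $\cU^\circ$ be the dense open set $\{\Delta\neq0\}$, and put $\Pi(x):=\Pi_{A(x)}$ for $x\in\cU^\circ$.

\smallskip\noindent
\emph{Step 1: $\Pi$ is analytic.} For each matrix $X$, the entries of $\Pi(x)X$ are quotients of analytic functions on $\cU$ by $\Delta$, by Lemma \ref{lem:gram}(i). They are bounded, because $|\Pi(x)X|\leq|X|$. By Lemma \ref{lem:div}, $\Pi$ extends to an analytic family of linear maps of $M_n(\C)$ over the whole of $\cU$.

\smallskip\noindent
\emph{Step 2: an operator with separated eigenvalues.} Take points $x_k\in\cU^\circ$ tending to $y$, and list the eigenprojections $S_{1,k},\ldots,S_{s,k}$ of $A(x_k)$ in any order. After passing to a subsequence, they converge to a splitting $(Q_1,\ldots,Q_s)$. Put
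$$
H:=Q_1+2Q_2+\cdots+sQ_s\qquad\text{and}\qquad B(x):=\Pi(x)H .
$$
By Lemma \ref{lem:gram}(ii), $\Pi(x_k)$ fixes $\sum_j jS_{j,k}$. In the limit, $\Pi(y)$ fixes $H$. Thus $B$ is analytic and $B(y)=H$.

\smallskip\noindent
\emph{Step 3: its Riesz integrals are the eigenprojections of $A$.} For $j=1,\ldots,s$, let $\Gamma_j$ be the circle of center $j$ and radius $1/3$, and put $P_j(x):=P_{\Gamma_j}(B(x))$. By \eqref{eq:riesz}, $P_j(y)=Q_j\neq0$. So the $P_j$ are defined, analytic and nowhere zero on a connected open neighbourhood $\cV$ of $y$.

Let $x\in\cV\cap\cU^\circ$, and let $S_1,\ldots,S_s$ be the eigenprojections of $A(x)$. Since $B(x)$ lies in the image of $\Pi(x)$, we have $B(x)=\sum_{i=1}^sb_iS_i$ for some numbers $b_i$. By \eqref{eq:riesz}, and since $P_j(x)\neq0$, each $\Gamma_j$ encloses at least one $b_i$. There are $s$ disjoint discs and $s$ indices $i$, so each disc receives exactly one index. Therefore $P_1(x),\ldots,P_s(x)$ are $S_1,\ldots,S_s$ in some order.

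By density, $(P_1,\ldots,P_s)$ is a splitting at every point of $\cV$. The functions
\begin{equation}\label{eq:lambda}
\lambda_j:=\tr(AP_j)/\tr P_j
\end{equation}
are then analytic on $\cV$. The identity $A=\sum\lambda_jP_j$ holds on $\cV\cap\cU^\circ$, hence on $\cV$.
\end{proof}

\begin{remark}
In one variable, an analytic function which is not identically zero on an interval is normal crossing there. So Proposition \ref{prop:model} contains Rellich's theorem and its extension to normal matrices.
\end{remark}

\begin{remark}
If a normal matrix $A$ has $s$ distinct eigenvalues $\mu_i$, with multiplicities $m_i$, then $\langle A^l,A^k\rangle=\sum_im_i\mu_i^l\overline{\mu_i}^{\,k}$. Vandermonde's formula gives
$$
\delta(A)=m_1\cdots m_s\prod_{i<j}|\mu_i-\mu_j|^2 ,
$$
the modulus of the generalized discriminant of \cite{PaRo2}. Thus Proposition \ref{prop:model} is the real analytic case of the diagonalization theorem of that paper. Their method also applies to formal power series, which we do not consider.
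\end{remark}

\section{General case}\label{section:GC}

\begin{theorem}\label{thm:main}
Let $N$ be a connected analytic manifold, $F$ an analytic $\K$-vector bundle of finite rank over $N$ with an analytic Euclidean or Hermitian metric, and $L:F\to F$ an analytic normal operator. There is a locally finite composition of geometrically admissible blowings-up $\sigma:(\wtN,\wtE)\to(N,D_L)$ with the following property. Every point of $\wtN$ has a neighbourhood $\cV$ over which there are analytic sub-bundles $R_1,\ldots,R_r$ of $\sigma^*F$ such that:

\smallskip
(a) they are pairwise orthogonal and $\sigma^*F|_\cV=R_1\oplus\cdots\oplus R_r$;

\smallskip
(b) each $R_i$ is invariant under $L\circ\sigma$. Either $L\circ\sigma$ acts on $R_i$ as multiplication by an analytic function $\cV\to\K$, or $\K=\R$, the rank of $R_i$ is $2$, and in an analytic orthonormal frame of $R_i$ the operator $L\circ\sigma$ is the similitude
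$$
\begin{pmatrix}a&b\\-b&a\end{pmatrix},\qquad a,b:\cV\to\R\ \text{ analytic.}
$$
\end{theorem}

The ratio of a similitude is allowed to vanish, as it must be for the family $a=0$, $b=t$ at $t=0$. Choosing an orthonormal frame in each $R_i$ gives an analytic orthonormal frame in which $L\circ\sigma$ is reduced. Reading off its eigenvalues, we get the following.

\begin{corollary}\label{cor:main}
Near each point of $\wtN$, the complex eigenvalues of $L\circ\sigma$, counted with multiplicity, are given by analytic functions.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be the rank of $F$, and let $s$ be the largest number of distinct complex eigenvalues of $L(x)$ for $x\in N$. In an orthonormal basis of $F_x$, the operator $L(x)$ is a normal matrix of $M_n(\C)$, with real entries if $\K=\R$. The value of $\delta$ on this matrix does not depend on the basis. We obtain a global analytic function
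$$
\Delta_L:N\to\R,\qquad \Delta_L(x):=\delta(L(x)).
$$
By Lemma \ref{lem:gram}(ii), it is non-zero exactly where $L$ has $s$ distinct eigenvalues. So $\Delta_L\not\equiv0$, the set $\{\Delta_L\neq0\}$ is open and dense since $N$ is connected, and $\Delta_L^{-1}(0)=D_L$.

Let $\sigma$ be given by Theorem \ref{thm:res} for $f=\Delta_L$, and let $y\in\wtN$. In an analytic orthonormal frame of $\sigma^*F$ near $y$, the operator $L\circ\sigma$ is an analytic family $A$ of normal matrices, and $\delta\circ A=\Delta_L\circ\sigma$ is normal crossing. Proposition \ref{prop:model} gives the decomposition \eqref{eq:spectral} on a connected neighbourhood $\cV$ of $y$.

If $\K=\C$, let $R_j$ be the image of $P_j$. Then (a) and (b) are restatements of \eqref{eq:spectral}. The case $\K=\R$ is completed in Section \ref{section:RC}, with the same $\sigma$.
\end{proof}

\begin{remark}\label{rk:needed}
The theorem implies that any ideal generated by finitely many global analytic functions $f_1,\ldots,f_n$ can be made locally principal by admissible blowings-up, so an input such as Theorem \ref{thm:res} is unavoidable. Indeed, let $f$ be the column of the $f_i$, and let $L=ff^t$. Let $e_1,\ldots,e_n$ be an analytic orthonormal frame of eigenvectors of $L\circ\sigma$ on a connected open set. The functions $g_i=\langle f\circ\sigma,e_i\rangle$ satisfy $g_ig_j=\langle(L\circ\sigma)e_i,e_j\rangle=0$ for $i\neq j$. So all of them, except possibly one, say $g_1$, vanish identically. Then $f\circ\sigma=g_1e_1$, and $g_1$ generates the ideal $(f_1\circ\sigma,\ldots,f_n\circ\sigma)$.
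\end{remark}

\begin{remark}
Multiplying $L$ by a nowhere vanishing function $g$ multiplies $\Delta_L$ by $|g|^{s(s-1)}$. An invertible sheaf locally generated by a normal operator therefore defines a locally principal ideal on $N$. Theorem \ref{thm:res} holds for such ideals \cite{BiMi}, so the same proof covers the extension noted in \cite[Remark 9.4]{Gra}.
\end{remark}

\section{Real case}\label{section:RC}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Now $A$ has real entries. At a point of $\cV$ where $\delta\circ A\neq0$, complex conjugation permutes the eigenprojections $P_1,\ldots,P_s$. So, for each $j$, the analytic function $\prod_k|\overline{P_j}-P_k|^2$ vanishes on a dense subset of the connected manifold $\cV$, and one of its factors vanishes identically. This defines an involution $j\mapsto j'$ such that $\overline{P_j}=P_{j'}$ on $\cV$. By \eqref{eq:lambda}, $\overline{\lambda_j}=\lambda_{j'}$.

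If $j'=j$, then $P_j$ and $\lambda_j$ are real. The spaces $P_j(\R^n)$ form a real analytic sub-bundle, on which $A$ is multiplication by $\lambda_j$. For symmetric $L$ this is the only case, since the eigenprojections are real.

For each pair $\{j,j'\}$ with $j'\neq j$, shrink $\cV$ and take an analytic orthonormal frame $w_1,\ldots,w_m$ of the image of $P_j$. Then $\overline{w_1},\ldots,\overline{w_m}$ is an orthonormal frame of the image of $P_{j'}$, which is orthogonal to the image of $P_j$. Hence the real analytic vectors
$$
u_k:=\sqrt2\,\operatorname{Re}w_k,\qquad v_k:=\sqrt2\,\operatorname{Im}w_k\qquad(k=1,\ldots,m)
$$
form an orthonormal frame of the image of $P_j+P_{j'}$. Write $\lambda_j=a+\sqrt{-1}\,b$. The real and imaginary parts of $Aw_k=\lambda_jw_k$ read
$$
Au_k=au_k-bv_k,\qquad Av_k=bu_k+av_k .
$$
So each plane bundle $\R u_k+\R v_k$ is as required in (b).

The sub-bundles obtained in the two cases are pairwise orthogonal, and their ranks add up to $\sum_j\tr P_j=n$. This gives (a).
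\end{proof}

\begin{thebibliography}{99}

\bibitem{BiMi} E. Bierstone and P. D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.

\bibitem{Dom} M. Domokos, \emph{Invariant theoretic characterization of subdiscriminants of matrices}, arXiv:1206.2358.

\bibitem{Gra} V. Grandjean, \emph{Re-parameterizing and reducing families of normal operators}, arXiv:1710.02884 (2017).

\bibitem{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--203 and 205--326.

\bibitem{Kat} T. Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem{KuPa} K. Kurdyka and L. Paunescu, \emph{Hyperbolic polynomials and multiparameter real-analytic perturbation theory}, Duke Math. J. 141 (2008), 123--149.

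\bibitem{Par} B. N. Parlett, \emph{The (matrix) discriminant as a determinant}, Linear Algebra Appl. 355 (2002), 85--101.

\bibitem{PaRa} A. Parusi\'nski and A. Rainer, \emph{Perturbation theory of polynomials and linear operators}, in: Handbook of geometry and topology of singularities VII, Springer, 2025, 121--202.

\bibitem{PaRo1} A. Parusi\'nski and G. Rond, \emph{The Abhyankar--Jung theorem}, J. Algebra 365 (2012), 29--41.

\bibitem{PaRo2} A. Parusi\'nski and G. Rond, \emph{Multiparameter perturbation theory of matrices and linear operators}, Trans. Amer. Math. Soc. 373 (2020), 2933--2948.

\bibitem{Rai1} A. Rainer, \emph{Quasianalytic multiparameter perturbation of polynomials and normal matrices}, Trans. Amer. Math. Soc. 363 (2011), 4945--4977.

\bibitem{Rai2} A. Rainer, \emph{Perturbation theory for normal operators}, Trans. Amer. Math. Soc. 365 (2013), 5545--5577.

\bibitem{Rel} F. Rellich, \emph{St\"orungstheorie der Spektralzerlegung I}, Math. Ann. 113 (1937), 600--619.

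\end{thebibliography}
\end{document}
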